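\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}

\title{Fermionic Gaussian marginals and the block Sing--Thompson theorem via complex projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sing--Thompson theorem describes the diagonal of a matrix with given singular values, and with it the one-mode marginals of a fermionic Gaussian state. We solve the fermionic Gaussian marginal problem for any number of disjoint subsystems of any sizes, for pure and mixed states, and in each parity sector. In the even sector the answer is a homogeneous system of Horn inequalities in the occupation numbers. The odd sector requires exactly one further system, obtained by adjoining a fully occupied mode. Both can be tested in polynomial time. Equivalently, we determine the possible singular values and determinant signs of a real matrix and its square diagonal blocks. The main step is a dimension count showing that, when parity is left free, a complex relaxation of the problem is exact. We deduce a duality: lists $\mu,d^1,\ldots,d^r$ are the symplectic spectra of a positive definite matrix and its diagonal blocks if and only if, for large $c$, the lists $c-\mu,c-d^1,\ldots,c-d^r$ are the singular values of a real matrix and its diagonal blocks.
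\end{abstract}

\section{Introduction}

Every real skew-symmetric matrix $\Gamma$ of size $2n$ is orthogonally congruent to $s_1J\oplus\cdots\oplus s_nJ$, where $J\coloneqq\begin{bsmallmatrix}0&1\\-1&0\end{bsmallmatrix}$ and $s_j\geq0$. We call $s_1,\ldots,s_n$ its \emph{skew singular values}. They are to fermions what symplectic eigenvalues are to bosons. If $\|\Gamma\|\leq1$, then $\Gamma$ is the covariance matrix of an $n$-mode fermionic Gaussian state, whose spectrum is determined by the \emph{occupation numbers} $(1-s_j)/2\in[0,\frac12]$. These states include the thermal states of free fermions and of mean-field superconductors. The state of a subsystem corresponds to a diagonal block of $\Gamma$, and the marginal problem asks which global and local spectra can occur together.

For bosons, Eisert et al.~\cite{ETRS} settled the case of one mode per subsystem and remarked on the resemblance of their answer to the Sing--Thompson theorem. For a single subsystem of any size, interlacing inequalities were found in \cite{KTV,BJ}. Grover et al.~\cite{GMST} recently proved them sufficient by passing to a singular value problem. The fermionic counterparts of these two cases come down to classical results: Horn's theorem on the diagonal of a rotation \cite{Horn}, the theorems of Kostant, Sing and Thompson \cite{Kostant,Sing,Thompson77}, and Thompson's interlacing theorem \cite{Thompson72}.

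For larger blocks, the general theory of moment polytopes \cite{BS,Ressayre} gives inequalities indexed by cohomological conditions on flag varieties, here orthogonal ones whose size is that of the whole system. Horn-type inequalities for the singular values of a \emph{complex} matrix and two of its blocks appear in \cite{FFLP,ParadanOS}. The fermionic problem is a real one, governed by even orthogonal groups, and for these groups the usual comparison with Hermitian matrices breaks down. Belkale and Kumar \cite{BK} proved that sums of real skew-symmetric matrices of odd size obey no spectral constraints beyond the Hermitian ones. In even size this is false, already for $2\times2$ matrices. Even size also brings a new invariant, the sign of the Pfaffian, which records fermionic parity.

In this paper we solve the fermionic problem for arbitrary disjoint subsystems, parity included. Let $x=(x^1,\ldots,x^r)$ consist of lists of nonnegative numbers, the longest of length $\ell$. Call $x$ a \emph{Horn tuple} if there are $2\ell\times2\ell$ Hermitian matrices with
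\begin{equation}\label{eq:horn}
X_1+\cdots+X_r=0,\qquad \operatorname{spec}X_i=(x^i,0,\ldots,0,-x^i).
\end{equation}
This condition is decided by Horn's inequalities. Our main result, Theorem~\ref{thm:main}, says the following for lists with entries in $[0,\frac12]$.
\begin{itemize}
\item They are the local occupation numbers of a pure Gaussian state if and only if $x$ is a Horn tuple. The global parity can then be chosen equal to the product of the more probable local parities.
\item The opposite global parity is possible if and only if both $x$ and $(x^1,\ldots,x^r,(1))$ are Horn tuples.
\end{itemize}
For a mixed state, one appends the global occupation numbers to $x$. In matrix terms this is a block form of the Sing--Thompson theorem over $\R$, with determinant signs (Theorem~\ref{thm:ST}).

The proof has two main ideas.
\begin{description}
\item[(a) The offset of a facet is a dimension.] We relax a pure covariance matrix to an arbitrary complex projection. Each relevant facet of the fermionic polytope has the form $\sum\pm x^i_j\geq\delta$. We show that $\delta$ is the dimension of a space of symmetric matrices, and that the facet remains valid for the relaxation when this space is zero; see Proposition~\ref{prop:facet}. The vacuum then forces $\delta=0$ in the even sector and $\delta\leq1$ in the odd sector.
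\item[(b) Scaling becomes a change of matrix size.] By (a), the even sector is a truncated cone. Transposing Young diagrams turns this scale invariance into the independence of \eqref{eq:horn} from the number of zeros; see Lemma~\ref{lem:transpose}. This is why matrices of size $2\ell$ suffice, however many subsystems there are.
\end{description}

Together with a theorem of Paradan \cite{Paradan}, the result shows that occupation numbers in $[0,\frac12]$ obey the same Gaussian marginal constraints for fermions as for bosons. The resemblance noticed in \cite{ETRS} and the singular value method of \cite{GMST} thus reflect an exact duality, valid for all block sizes (Corollary~\ref{cor:duality}).

Section~\ref{sec:prelim} fixes notation and recalls the results we use. Section~\ref{sec:facets} studies facets, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:real} treats real matrices. Section~\ref{sec:app} gives the applications to Gaussian states and symplectic eigenvalues.

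\section{Covariance matrices and Horn tuples}\label{sec:prelim}

A \emph{list} is a finite sequence of nonnegative numbers, always arranged in nonincreasing order. Fix positive integers $n_1,\ldots,n_r$, and put $N\coloneqq\sum_in_i$ and $\ell\coloneqq\max_in_i$. A \emph{tuple} $x=(x^1,\ldots,x^r)\in\R^N$ consists of lists of these lengths. We write $(x,t)$ for $x$ followed by the one-entry list $(t)$. Matrices of size $N$ or $2N$ are partitioned into blocks of sizes $n_i$ or $2n_i$, respectively.

A \emph{pure covariance matrix} is a real skew-symmetric $\Gamma$ of size $2N$ with $\Gamma^2=-I$. The vacuum is $\Omega\coloneqq J\oplus\cdots\oplus J$. The Pfaffian of a covariance matrix is the expected parity of its Gaussian state; see \cite{Bravyi}. We say that a pure $\Gamma$ \emph{realizes} a tuple $x$ with entries in $[0,\frac12]$ if each $\Gamma_{ii}$ has occupation numbers $x^i$. We call $\Gamma$ \emph{even} if
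\begin{equation}\label{eq:parity}
\Pf\Gamma\cdot\prod_i\Pf\Gamma_{ii}
\end{equation}
is nonnegative, and \emph{odd} if it is nonpositive. Thus $\Gamma$ is both when a block is singular. Congruence by a block diagonal orthogonal matrix preserves \eqref{eq:parity}.

A \emph{complex realization} of $x$ is an orthogonal projection $P$ on $\C^{2N}$ such that $P_{ii}$ has the eigenvalues $x^i_j$ and $1-x^i_j$, for $1\leq j\leq n_i$. Its rank is necessarily $N$. If $\Gamma$ realizes $x$, then $(I+\mathrm{i}\Gamma)/2$ is a complex realization.

Write $H_M(x)$ for the statement that \eqref{eq:horn} has a solution in $M\times M$ Hermitian matrices. So $x$ is a Horn tuple when $H_{2\ell}(x)$ holds. We use the solution of Horn's problem in the following form; see \cite{Fulton} for any number of summands.

\begin{theorem}[\cite{Klyachko,KT}]\label{thm:KT}
Let $\kappa^1,\ldots,\kappa^r\in\R^M$ be nonincreasing, with total sum $Mt$. Hermitian matrices with these spectra and with sum $tI$ exist if and only if
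\[
\sum_i\sum_{a\in I_i}\kappa^i_a\leq kt
\]
for all $0<k<M$ and all $k$-subsets $I_1,\ldots,I_r$ of $\{1,\ldots,M\}$ whose Schubert classes have nonzero product in the cohomology of $\mathrm{Gr}(k,\C^M)$. Here $\{1,\ldots,k\}$ labels the class of a point. If $t$ and the $\kappa^i$ are integral, this holds if and only if $\det^t$ occurs in the tensor product of the irreducible $\mathrm{GL}_M(\C)$-modules with highest weights $\kappa^i$.
\end{theorem}

In particular, the Horn tuples form a rational polyhedral cone.

To keep track of parity we use a signed normal form. Let $\mathcal M$ be the set of pure covariance matrices with Pfaffian $1$, which is the $\SO(2N)$-orbit of $\Omega$. For $\Gamma\in\mathcal M$, the block $\Gamma_{ii}$ is $\SO(2n_i)$-congruent to a unique matrix
\begin{equation}\label{eq:normal}
\bigoplus_j(1-2x^i_j)J,\qquad 1\geq x^i_1\geq\cdots\geq x^i_{n_i}\geq0,\qquad x^i_1+x^i_2\leq1,
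\end{equation}
the last condition being absent if $n_i=1$. Let $\Delta\subset\R^N$ be the set of tuples obtained in this way. It contains $0$.

For a real square matrix $A$, put $\Gamma_A\coloneqq A\otimes E_{12}-A^\top\otimes E_{21}$, where the $E_{jk}$ are the $2\times2$ matrix units. Then $\Pf\Gamma_A=\det A$, the skew singular values of $\Gamma_A$ are the singular values of $A$, and its diagonal blocks are the $\Gamma_{A_{ii}}$.

\begin{theorem}[\cite{Kirwan,OS}]\label{thm:convex}
The set $\Delta$ is a convex polytope, and each of its points is obtained from some $\Gamma_O$ with $O\in\SO(N)$.
\end{theorem}

Indeed, $\Phi(\Gamma)\coloneqq(\Gamma_{ii})_i$ is the moment map of $K\coloneqq\prod_i\SO(2n_i)$ on the compact connected manifold $\mathcal M$. By Kirwan's theorem, its image meets a Weyl chamber in a convex polytope. Now suppose that $\theta$ is an involution of $K$ acting as $-1$ on the Cartan subalgebra, and that $\tau$ is an antisymplectic involution of $\mathcal M$ with a fixed point, such that $\tau(k\cdot\Gamma)=\theta(k)\cdot\tau(\Gamma)$ and $\Phi\tau=-\theta\Phi$. The theorem of O'Shea and Sjamaar says that the fixed points of $\tau$ then give the whole polytope. We take $\Theta\coloneqq I_N\otimes\diag(1,-1)$, $\theta(k)\coloneqq\Theta k\Theta$ and $\tau(\Gamma)\coloneqq-\Theta\Gamma\Theta$. The fixed points are the matrices $\Gamma_O$.

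\begin{lemma}\label{lem:sign}
Let $x$ have entries in $[0,\frac12]$. It has an even realization if and only if $x\in\Delta$. It has an odd realization if and only if $(x,1)$ lies in the polytope $\Delta$ for the sizes $n_1,\ldots,n_r,1$. In either case the realization can be taken of the form $\Gamma_O$ with $O$ orthogonal.
\end{lemma}

\begin{proof}
A block diagonal orthogonal congruence brings the blocks of a realization to the form \eqref{eq:normal}, with nonnegative Pfaffians. If these are all positive, then $\Pf\Gamma=\pm1$ is the sign of \eqref{eq:parity}. Otherwise some mode has occupation number $\frac12$, and a reflection in that mode changes the sign of $\Pf\Gamma$ and fixes the blocks. Hence even and odd realizations exist exactly when the blocks \eqref{eq:normal} occur with $\Pf\Gamma=1$ and $\Pf\Gamma=-1$, respectively. In the second case pass to $\Gamma\oplus(-J)$. This step is reversible, because a diagonal block $\pm J$ of an orthogonal matrix is a direct summand. The last assertion follows from Theorem~\ref{thm:convex}.
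\end{proof}

\section{Facets of the marginal polytope and complex projections}\label{sec:facets}

This section compares the facets of $\Delta$ with inequalities valid for all complex projections. The two lemmas are versions of known arguments: transversality produces inequalities as in \cite{HZ,Belkale,Ressayre}, and second variations are used to study facets in \cite{VW}. The new point is the dimension count in Proposition~\ref{prop:facet}.

An \emph{index} is a pair $a=(i,k)$ with $1\leq k\leq2n_i$. For a projection $P'$ on $\C^{2N}$, let $h_a(P')$ be the $k$th smallest eigenvalue of $P'_{ii}$. Write $(i,k)\prec(i,l)$ if $k<l$. Indices from different blocks are incomparable.

Fix a projection $P$ of rank $N$ whose diagonal blocks have simple spectra, and put $h_a\coloneqq h_a(P)$. Choose unit eigenvectors $e_a$ of the blocks. They form an orthonormal basis of $\C^{2N}$, and we write $Z_{ab}\coloneqq e_a^*Ze_b$. Let $S$ be a set of indices such that the projection $\Pi$ onto $E_S\coloneqq\operatorname{span}\{e_a:a\in S\}$ commutes with $P$. Define
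\begin{gather*}
q\coloneqq\rank P\Pi=\sum_{a\in S}h_a,\qquad
\mathcal T\coloneqq\{Z:Z=(I-P)(I-\Pi)Z\Pi P\},\\
\mathcal R\coloneqq\{(a,b):a\notin S,\ b\in S,\ a\prec b\},\qquad
\rho:\mathcal T\to\C^{\mathcal R},\quad \rho(Z)\coloneqq(Z_{ab})_{(a,b)\in\mathcal R}.
\end{gather*}
We identify $\C^{\mathcal R}$ with the matrices supported on $\mathcal R$. For the Frobenius inner product, the adjoint of $\rho$ is $\rho^*(Y)=(I-P)YP$.

\begin{lemma}\label{lem:onto}
The map $\rho$ is surjective.
\end{lemma}

\begin{proof}
If $\rho^*(Y)=0$, then $YP=PYP$, so $\|YP\|_F\leq\|PY\|_F$. Since $Y$ is block diagonal,
\[
\|YP\|_F^2-\|PY\|_F^2=\tr\big((Y^*Y-YY^*)P\big)=\sum_{(a,b)\in\mathcal R}(h_b-h_a)|Y_{ab}|^2.
\]
Every coefficient $h_b-h_a$ is positive, so $Y=0$.
\end{proof}

\begin{lemma}\label{lem:valid}
If $\rho$ is injective, then $\sum_{a\in S}h_a(P')\geq q$ for every projection $P'$ of rank $N$.
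\end{lemma}

\begin{proof}
Let $L$ be the range of $P$. Consider the map $(g,k)\mapsto gkL$ into $\mathrm{Gr}(N,\C^{2N})$. Here $g$ runs over the invertible matrices with $g_{ab}=0$ unless $a\preceq b$, and $k$ over the invertible matrices preserving $E_S$. The tangent space at $L$ is $\{Z:Z=(I-P)ZP\}$. At $(I,I)$, variations of $k$ give all tangent vectors with $(I-\Pi)Z\Pi=0$. Variations of $g$ give at least the range of $\rho^*$, which is $\mathcal T$. So the derivative is onto. The image of this algebraic map therefore contains a nonempty Zariski open set and is dense.

After conjugating $P'$ by a block diagonal unitary, we may assume that its block diagonal part is $\sum_ah_a(P')e_ae_a^*$. Choose $g_m,k_m$ such that the projections $P_m$ onto $g_mk_mL$ tend to $P'$. Let $\Pi_m$ project onto $g_mE_S$. Both ranges contain the $q$-dimensional space $g_mk_m(L\cap E_S)$, so $\tr P_m\Pi_m\geq q$.

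Apply Gram--Schmidt to the vectors $g_me_b$, $b\in S$, in increasing order within each block. This gives an orthonormal basis of $g_mE_S$ with $u_b\in\operatorname{span}\{e_a:a\preceq b\}$. Hence
\[
\tr P'\Pi_m=\sum_{b\in S}u_b^*P'u_b\leq\sum_{b\in S}h_b(P').
\]
Since $\tr(P'-P_m)\Pi_m\to0$, the result follows.
\end{proof}

We will also need the following expansion. For any projection $P$, if $V=(I-P)VP$ and $W\coloneqq V-V^*$, then
\begin{equation}\label{eq:curve}
e^{tW}Pe^{-tW}=P+t(V+V^*)+t^2(VV^*-V^*V)+O(t^3).
\end{equation}
If $V^\top=-V$, then $W=V+\overline V$ is real and skew-symmetric. Transposes and conjugates refer to the standard basis.

Call $y\in\Delta$ \emph{regular} if, for each $i$, the $2n_i$ numbers $y^i_j$ and $1-y^i_j$ are distinct.

\begin{proposition}\label{prop:facet}
Suppose that $\Delta$ has nonempty interior, and let $F$ be a facet containing a regular point $y$. Let $x\mapsto x^\circ$ be the affine map of $\R^N$ that replaces $x^i_j$ by $1-x^i_j$ in those coordinates where $y^i_j>\frac12$. Then the inequality of $\Delta$ defined by $F$ has the form
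\begin{equation}\label{eq:facet}
\eta\cdot x^\circ\geq\delta,\qquad\eta\in\{0,\pm1\}^N,\qquad\delta\in\{0,1,2,\ldots\}.
\end{equation}
If $\delta=0$, then $\eta\cdot x\geq0$ for every tuple $x$ with entries in $[0,\frac12]$ that has a complex realization.
\end{proposition}

\begin{proof}
For $a=(i,k)$ put $\bar a\coloneqq(i,2n_i+1-k)$. For $x$ near $y$, the $k$th smallest of the numbers $x^i_j,1-x^i_j$ is an affine function $h_a(x)$ of a single coordinate, and $h_{\bar a}(x)=1-h_a(x)$. So the inequality of $F$ can be written as $\sum_a\xi_ah_a(x)\leq\mathrm{const}$, where $\xi_{\bar a}=-\xi_a$ and not all $\xi_a$ vanish.

Consider the hyperplanes $\sum_{a\in S}h_a(x)=m$, where $m\in\mathbb Z$, $S\neq\emptyset$ and $S\cap\bar S=\emptyset$. Moving $y$ slightly inside $F$, we may assume that it lies on none of them, except possibly the affine hull of $F$. Choose $\Gamma\in\mathcal M$ giving $y$, and put $P\coloneqq(I+\mathrm{i}\Gamma)/2$. Since $P^\top=\overline P=I-P$, we can take $e_{\bar a}=\overline{e_a}$. Then
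\begin{equation}\label{eq:transpose}
(Z^\top)_{ab}=Z_{\bar b\bar a},\qquad a\prec b\iff\bar b\prec\bar a.
\end{equation}
Let $\xi\coloneqq\sum_a\xi_ae_ae_a^*$, so that $\xi^\top=\overline\xi=-\xi$. For every real skew-symmetric $W$, the function
\[
f_W(t)\coloneqq\sum_a\xi_a\,h_a(e^{tW}Pe^{-tW})
\]
is smooth near $0$ and has a local maximum there.

\emph{First variation.} We have $0=f_W'(0)=\tr(W[P,\xi])$ for all such $W$. The matrix $[P,\xi]=\frac12[\Gamma,\mathrm{i}\xi]$ is itself real and skew-symmetric, so it vanishes. Consequently, for each negative eigenvalue $c$ of $\xi$, the sum $\sum_{\xi_a=c}h_a(y)$ is the rank of a projection, and hence an integer. Different values of $c$ would put $y$ on different hyperplanes of the above kind. So there is just one such value, and we scale it to $-1$.

Put $S\coloneqq\{a:\xi_a=-1\}$. We are now in the setting of the two lemmas, and the inequality of $F$ is $\sum_{a\in S}h_a(x)\geq q$. Each term on the left is an entry of $x^\circ$, or one minus such an entry. The inequality thus reads $\eta\cdot x^\circ\geq\delta$, with $\eta\in\{0,\pm1\}^N$ and
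\[
\delta\coloneqq q-u,\qquad u\coloneqq\#\{a\in S:h_a>\tfrac12\}.
\]
We claim that
\begin{equation}\label{eq:index}
\delta=\dim\ker\rho.
\end{equation}
This gives $\delta\geq0$. It also gives the last assertion by Lemma~\ref{lem:valid}, because a complex realization $P'$ of $x$ satisfies $\sum_{a\in S}h_a(P')=u+\eta\cdot x$.

\emph{Second variation.} Let $Z\in\ker\rho$. The projection $\overline\Pi$ onto $E_{\bar S}$ commutes with $P$, so $Z_1\coloneqq(I-\overline\Pi)Z$ and $Z_2\coloneqq\overline\Pi Z$ also lie in $\ker\rho$. They satisfy $[\xi,Z_w]=wZ_w$ for $w=1,2$. Put $V\coloneqq Z_w-Z_w^\top$. By \eqref{eq:transpose},
\[
V=(I-P)VP,\qquad V^\top=-V,\qquad[\xi,V]=wV,\qquad V_{ab}=0\ \text{ whenever }a\prec b.
\]
Take $W=V-V^*$. From \eqref{eq:curve} and second-order perturbation theory for simple eigenvalues,
\begin{align*}
\tfrac12f_W''(0)&=\tr\big(\xi(VV^*-V^*V)\big)+\sum_{b\prec a}\frac{\xi_a-\xi_b}{h_a-h_b}\,|(V+V^*)_{ab}|^2\\
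&=w\|V\|_F^2+w\sum_{b\prec a}\frac{|V_{ab}|^2}{h_a-h_b}.
\end{align*}
At a maximum this forces $V=0$. The matrices $Z_1$ and $Z_1^\top$ are supported on disjoint sets of columns, so $Z_1=0$. Therefore every element of $\ker\rho$ is symmetric and belongs to $\mathcal T_2\coloneqq\overline\Pi\mathcal T$.

\emph{The count.} With $Q\coloneqq P\Pi$ we have $\mathcal T_2=\{Z:Z=Q^\top ZQ\}$. This is the space of bilinear forms on a $q$-dimensional space, so transposition acts on it with trace $\binom{q+1}2-\binom q2=q$. By Lemma~\ref{lem:onto}, $\rho$ maps $\mathcal T_2$ onto $\C^{\mathcal R_2}$, where $\mathcal R_2\coloneqq\mathcal R\cap(\bar S\times S)$. By \eqref{eq:transpose}, it carries transposition to the permutation $(a,b)\mapsto(\bar b,\bar a)$ of $\mathcal R_2$. The fixed points of this permutation are the pairs $(\bar b,b)$ with $b\in S$ and $h_b>\frac12$, so its trace is $u$. Transposition thus has trace $q-u$ on $\ker\rho$, where it acts as the identity. This proves \eqref{eq:index}.
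\end{proof}

\section{The marginals of pure fermionic Gaussian states}\label{sec:main}

One more lemma is needed to pass from complex realizations to Horn tuples. For a tuple $\lambda$ of integer partitions, let $\lambda'$ be the tuple of conjugate partitions.

\begin{lemma}\label{lem:transpose}
Let $\lambda$ be a tuple with integer entries.
\begin{enumerate}
\item[(i)] If $t$ is a positive integer with $t\geq2\max_i\lambda^i_1$, then $\lambda/t$ has a complex realization if and only if $H_t(\lambda')$ holds.
\item[(ii)] For all large $M$, the statements $H_M(\lambda)$ and $H_M(\lambda')$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A projection of rank $N$ has the form $VV^*$, where the row blocks $V_i\in\C^{2n_i\times N}$ satisfy $\sum_iV_i^*V_i=I_N$. Its blocks $V_iV_i^*$ have the same nonzero eigenvalues as the $V_i^*V_i$. So $\lambda/t$ has a complex realization exactly when $tI_N$ is a sum of positive semidefinite matrices whose nonzero eigenvalues are the nonzero parts of the partitions
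\[
\kappa^i\coloneqq(t-\lambda^i_{n_i},\ldots,t-\lambda^i_1,\lambda^i_1,\ldots,\lambda^i_{n_i}).
\]
By Theorem~\ref{thm:KT}, this means that the Schur function $s_{(t^N)}$ occurs in $\prod_is_{\kappa^i}$. (Both conditions fail if some $\kappa^i$ has more than $N$ nonzero parts.) Conjugating all partitions preserves Littlewood--Richardson coefficients, and
\[
(\kappa^i)'_j=n_i+(\lambda^i)'_j-(\lambda^i)'_{t+1-j},\qquad1\leq j\leq t.
\]
By Theorem~\ref{thm:KT} again, the condition says that $NI_t$ is a sum of Hermitian matrices with these spectra. Subtracting $n_iI_t$ from the $i$th matrix gives $H_t(\lambda')$.

(ii) Put $k_i\coloneqq|\lambda^i|$ and $k\coloneqq\sum_ik_i$, and let $E\coloneqq\C^M$ with $M\geq2k$. Write $V_{\alpha,\beta}$ for the irreducible $\mathrm{GL}(E)$-module whose highest weight has positive part $\alpha$ and negative part $-\beta$, and $S^\alpha$ for the Specht module. By \cite{Koike}, the space $T_i$ of traceless tensors in $E^{\otimes k_i}\otimes(E^*)^{\otimes k_i}$ is
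\[
T_i=\bigoplus_{|\alpha|=|\beta|=k_i}V_{\alpha,\beta}\otimes S^\alpha\otimes S^\beta.
\]
Hence, by Theorem~\ref{thm:KT}, $H_M(\lambda)$ holds if and only if $\bigotimes_i(S^{\lambda^i}\otimes S^{\lambda^i})$ occurs in $\mathcal I\coloneqq(\bigotimes_iT_i)^{\mathrm{GL}(E)}$.

The invariants of $E^{\otimes k}\otimes(E^*)^{\otimes k}$ have a basis $(v_\pi)$ indexed by the permutations $\pi$ that match upper with lower positions. Passing to traceless tensors amounts to dividing by those $v_\pi$ that match two positions belonging to the same $i$. The symmetric groups act by $\pi\mapsto\sigma\pi\tau^{-1}$. So $v_\pi\mapsto\operatorname{sgn}(\pi)v_\pi$ identifies $\mathcal I$ with its twist by $\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)$. This twist conjugates every partition.
\end{proof}

\begin{theorem}\label{thm:main}
For a tuple $x$ with entries in $[0,\frac12]$, the following are equivalent:
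\begin{enumerate}
\item[(a)] $x$ is realized by a pure covariance matrix;
\item[(b)] $x$ is realized by an even pure covariance matrix;
\item[(c)] $x$ has a complex realization;
\item[(d)] $x$ is a Horn tuple.
\end{enumerate}
Furthermore, $x$ is realized by an odd pure covariance matrix if and only if both $x$ and $(x,1)$ are Horn tuples. In either parity, the realization can be taken of the form $\Gamma_O$ with $O$ orthogonal.
\end{theorem}

\begin{proof}
The last sentence is part of Lemma~\ref{lem:sign}, and (b)$\Rightarrow$(a)$\Rightarrow$(c) is clear.

\emph{Step 1: reduction to full dimension.} Appending the list $(0)$ to $x$ affects none of the conditions. Indeed, a block $\pm J$ of $\Gamma$ splits off and contributes a factor $1$ to \eqref{eq:parity}, a block of a projection with eigenvalues $0,1$ splits off too, and in \eqref{eq:horn} one adds a zero matrix. We may thus assume that at least $\ell+2$ subsystems have one mode.

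Let $U_+$ be the set of tuples with entries in $[0,\frac12]$. The two-mode matrix $\begin{bsmallmatrix}0&I_2\\-I_2&0\end{bsmallmatrix}$ is pure, and both of its modes have occupation number $\frac12$. Direct sums of such matrices with vacua give points of $\Delta\cap U_+$. Suppose a linear functional vanishes on these points. Pairing any two of the one-mode subsystems, of which there are at least three, shows that their coefficients vanish. Pairing $k$ modes of a larger subsystem with $k$ one-mode subsystems, for $k=1,2,\ldots$, shows that all other coefficients vanish. Since $0\in\Delta$, the convex set $\Delta\cap U_+$ has an interior point $y_0$.

\emph{Step 2: the even sector is a truncated cone.} Let $\mathcal C$ be the cone generated by $\Delta$. Suppose that $x\in U_+\setminus\Delta$. The segment from $y_0$ to $x$ leaves $\Delta$ at a point $y$ of a facet whose inequality $x$ violates. The point $y$ is interior to $U_+$, so it is regular. By Proposition~\ref{prop:facet}, the inequality is $\eta\cdot x\geq\delta$ with $\delta\geq0$. As $0\in\Delta$, we get $\delta=0$. Hence $x\notin\mathcal C$, and $x$ has no complex realization. Therefore, for $x\in U_+$,
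\begin{equation}\label{eq:cone}
x\in\Delta\iff x\in\mathcal C\iff x\text{ has a complex realization}.
\end{equation}
With Lemma~\ref{lem:sign}, this proves (c)$\Rightarrow$(b). The argument also shows that $\mathcal C$ is cut out of the set of all tuples by inequalities $\eta\cdot x\geq0$, so it is a rational polyhedral cone.

\emph{Step 3: identification of the cone.} By \eqref{eq:cone} and Step~1, for any block sizes, condition (c) is invariant under positive scaling within $U_+$. Let $\lambda$ be an integer tuple. Applying this invariance and Lemma~\ref{lem:transpose}(i) to $\lambda'$ shows that $H_M(\lambda)$ is independent of $M\geq2\ell$. For large $M$, the lemma now gives
\[
\lambda\in\mathcal C\iff H_M(\lambda')\iff H_M(\lambda)\iff H_{2\ell}(\lambda).
\]
Rational polyhedral cones with the same integer points coincide. So $\mathcal C$ is the cone of Horn tuples, and (c)$\Leftrightarrow$(d).

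\emph{Step 4: the odd sector.} Append one more one-mode subsystem, and let $\Delta$, $\mathcal C$ and $y_0$ refer to the enlarged system. Put $z\coloneqq(x,1)$. If $x$ has an odd realization, then $x$ is a Horn tuple by the first part, and $z\in\Delta\subset\mathcal C$ by Lemma~\ref{lem:sign}.

Conversely, suppose that $x$ and $z$ are Horn tuples but $z\notin\Delta$. Let $U_-$ be the set of tuples with last entry in $[\frac12,1]$ and all other entries in $[0,\frac12]$. The two-mode matrix of Step~1 is odd as well as even. So $\Delta$ contains a point with last entry $1$, two other one-mode entries $\frac12$, and zeros elsewhere. Moving this point slightly towards $y_0$ gives an interior point of $\Delta\cap U_-$. As in Step~2, $z$ violates the inequality \eqref{eq:facet} of a facet that meets the interior of $U_-$. The map $\circ$ now replaces the last entry by one minus itself.

If $\delta=0$, then $\eta\cdot z^\circ\geq0$, because $z^\circ=(x,0)$ has a complex realization. This is a contradiction. If $\delta\geq1$, evaluate \eqref{eq:facet} at $0\in\Delta$. The left side is the last entry of $\eta$, which is at most $1$, so equality holds. The facet therefore passes through $0$, and its inequality holds on all of $\mathcal C$. This contradicts $z\in\mathcal C$. Thus $z\in\Delta$, and Lemma~\ref{lem:sign} gives an odd realization.
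\end{proof}

\begin{remark}
For three summands and even $M$, the independence of $H_M$ from $M$ in Step~3 also follows from \cite{BK} and the theorem of Gao et al.~\cite[Theorem~1.1]{GORY} on the Newell--Littlewood cone.
\end{remark}

\section{Real realization and the block Sing--Thompson theorem}\label{sec:real}

We now allow an arbitrary global spectrum. For a list $s$ with entries at most $c$, write $c-s$ for the list of the numbers $c-s_j$.

\begin{theorem}\label{thm:ST}
Let $s^1,\ldots,s^r,\sigma$ be lists of lengths $n_1,\ldots,n_r,N$. Let $c>0$ be at least as large as all their entries, and put $x\coloneqq(c-s^1,\ldots,c-s^r,c-\sigma)$. The following are equivalent:
\begin{enumerate}
\item[(a)] some real $N\times N$ matrix $A$ has singular values $\sigma$, and each $A_{ii}$ has singular values $s^i$;
\item[(b)] some complex matrix $A$ has these properties;
\item[(c)] some real skew-symmetric $2N\times2N$ matrix $\Gamma$ has skew singular values $\sigma$, and each $\Gamma_{ii}$ has skew singular values $s^i$;
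\item[(d)] $x$ is a Horn tuple.
\end{enumerate}
When they hold, one can always arrange $\det A\cdot\prod_i\det A_{ii}\geq0$ in (a). One can arrange $\det A\cdot\prod_i\det A_{ii}\leq0$ if and only if $(x,2c)$ is also a Horn tuple. The same two statements hold in (c) for $\Pf\Gamma\cdot\prod_i\Pf\Gamma_{ii}$.
\end{theorem}

\begin{proof}
By scaling, let $c=1$. The tuple $x/2$ then has entries in $[0,\frac12]$.

Assume (d). Theorem~\ref{thm:main}, applied to $x/2$, gives an orthogonal $O$ of size $2N$ whose diagonal blocks have singular values $s^1,\ldots,s^r,\sigma$. Let $A$ and $B$ be its leading and trailing $N\times N$ blocks. They have the same singular values by the CS decomposition, which proves (a). Jacobi's identity gives $\det A=\det O\det B$. So for $\Gamma_O$ the quantity \eqref{eq:parity} equals $\det A\cdot\prod_i\det A_{ii}$. By Theorem~\ref{thm:main} it can be made nonnegative, and it can be made nonpositive if $(x,2)$ is a Horn tuple.

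Clearly (a) implies (b). It also implies (c), with the same sign, on taking $\Gamma=\Gamma_A$.

Given (b), form the unitary matrix
\[
U\coloneqq\begin{bmatrix}A&(I-AA^*)^{1/2}\\(I-A^*A)^{1/2}&-A^*\end{bmatrix}.
\]
Then $\frac12(I+U\otimes E_{12}+U^*\otimes E_{21})$ is a complex realization of $x/2$, so (d) holds.

Given (c), put $D\coloneqq(I+\Gamma^2)^{1/2}$. The matrix $\widetilde\Gamma\coloneqq\begin{bsmallmatrix}\Gamma&D\\-D&-\Gamma\end{bsmallmatrix}$ is pure and realizes $x/2$, so (d) holds. Its Pfaffian is $\pm1$ and depends continuously on the contraction $\Gamma$. Evaluating at $\Gamma=\Omega$ shows that it is $(-1)^N$. Hence $\Pf\widetilde\Gamma\cdot\Pf(-\Gamma)=\Pf\Gamma$. If $\Pf\Gamma\cdot\prod_i\Pf\Gamma_{ii}\leq0$, then $\widetilde\Gamma$ is odd, and $(x,2)$ is a Horn tuple by Theorem~\ref{thm:main}.
\end{proof}

For blocks of size one, this is the problem solved in \cite{Sing,Thompson77}. For $\sigma=(1,\ldots,1)$, it describes the diagonal blocks of a rotation matrix, extending \cite{Horn}.

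\begin{remark}
For rational data, all the conditions can be decided in polynomial time. Treat the spectra of the partial sums $X_1+\cdots+X_k$ in \eqref{eq:horn} as unknowns, and attach a real hive \cite{KT} to each addition. This gives a linear program of polynomial size. Our proof shows that a realizing matrix exists but does not give a formula for it.
\end{remark}

\section{Application to the Gaussian quantum marginal problem}\label{sec:app}

Taking $c=1$ in Theorem~\ref{thm:ST} gives the answer for mixed states.

\begin{corollary}[Fermionic Gaussian marginal criterion]
Let $x^1,\ldots,x^r,y$ be lists of lengths $n_1,\ldots,n_r,N$ with entries in $[0,\frac12]$. There is a fermionic Gaussian state with global occupation numbers $y$ and local occupation numbers $x^1,\ldots,x^r$ if and only if $(x^1,\ldots,x^r,y)$ is a Horn tuple. The product of the expected global and local parities can then be made nonnegative. It can be made nonpositive if and only if $(x^1,\ldots,x^r,y,1)$ is also a Horn tuple.
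\end{corollary}

\begin{example}
Consider a pure state of spin-$\frac12$ fermions on any number of sites. Site $i$ has two modes, with occupation numbers $\frac12\geq a_i\geq b_i\geq0$. Put $\alpha\coloneqq\sum_ia_i$ and $\beta\coloneqq\sum_i(a_i+b_i)$. For $M=4$ and the spectra $(a_i,b_i,-b_i,-a_i)$, the inequalities of Theorem~\ref{thm:KT} reduce to
\[
a_i+a_j+b_i-b_j\leq\alpha,\qquad2(a_i+b_j)\leq\beta\qquad(1\leq i,j\leq r).
\]
The first family comes from $k=1,3$ and the second from $k=2$. By Theorem~\ref{thm:main}, these are all the constraints. The odd sector adds exactly $\alpha\geq1$ and $\beta\geq1+2\max_jb_j$.
\end{example}

We turn to bosons. A bosonic covariance matrix with symplectic eigenvalues $\mu_j\geq1$ has occupation numbers $(\mu_j-1)/2$, and it is pure if they all vanish. Paradan \cite{Paradan} showed that the projection of a holomorphic coadjoint orbit to a subgroup of Hermitian type is described by a moment polyhedron of the maximal compact subgroup. For $\prod_i\mathrm{Sp}_{2n_i}(\R)\subset\mathrm{Sp}_{2N}(\R)$ and the orbit of the vacuum, his result reads as follows.

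\begin{theorem}[\cite{Paradan}]\label{thm:paradan}
A tuple $x$ consists of the local occupation numbers of a pure bosonic Gaussian state if and only if there is a complex symmetric $N\times N$ matrix $Z$ such that $Z_{ii}=0$ and $(ZZ^*)_{ii}$ has eigenvalues $x^i$ for all $i$.
\end{theorem}

For fermions, the same cone describes the states infinitesimally close to the vacuum. By Theorem~\ref{thm:main}, that description remains exact for all occupation numbers up to $\frac12$.

\begin{corollary}[Boson--fermion duality]\label{cor:duality}
\leavevmode
\begin{enumerate}
\item[(i)] A tuple with entries in $[0,\frac12]$ is realized by a pure fermionic Gaussian state if and only if it is realized by a pure bosonic one.
\item[(ii)] Let $d^1,\ldots,d^r,\mu$ be positive lists of lengths $n_1,\ldots,n_r,N$, and let $c$ be at least as large as all their entries. There is a real positive definite matrix with symplectic spectrum $\mu$ whose $s$-principal submatrices on the $r$ groups of modes have symplectic spectra $d^1,\ldots,d^r$ if and only if there is a real $N\times N$ matrix with singular values $c-\mu$ whose diagonal blocks have singular values $c-d^1,\ldots,c-d^r$.
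\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal Z$ be the cone of Theorem~\ref{thm:paradan}. Negating the blocks below the diagonal does not change $(ZZ^*)_{ii}$, so we may use skew-symmetric $Z$ instead. We show that $\mathcal Z$ is the cone of Horn tuples, which gives (i).

Choose an orthonormal eigenbasis of $P_0\coloneqq(I+\mathrm{i}\Omega)/2$ made of one conjugate pair for each mode, ordered so that $P_0=0\oplus I_N$. Given $x\in\mathcal Z$ with matrix $Z$, apply \eqref{eq:curve} to $P_0$ and $V=\begin{bsmallmatrix}0&Z\\0&0\end{bsmallmatrix}$. By \eqref{eq:transpose}, $V^\top=-V$. We obtain pure fermionic states with local occupation numbers $t^2x+O(t^3)$. The Horn tuples form a closed cone, so $x$ is one.

Conversely, let $x$ be a Horn tuple. For small $t>0$, realize $tx$ by a pure $\Gamma$ with blocks in the form \eqref{eq:normal}. In the same basis,
\[
P=\tfrac12(I+\mathrm{i}\Gamma)=\begin{bmatrix}C&Z\\Z^*&I-\overline C\end{bmatrix},\qquad Z^\top=-Z,\qquad Z_{ii}=0,\qquad C_{ii}=t\diag(x^i).
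\]
As $C\geq0$ and $\tr C=O(t)$, the relation $P^2=P$ gives $ZZ^*=C-C^2=C+O(t^2)$. A limit point of $Z/\sqrt t$ as $t\to0$ shows that $x\in\mathcal Z$.

For (ii), scale the data so that all entries exceed $1$. An $N$-mode bosonic Gaussian state has a Gaussian purification with $N$ further modes, and the two halves of a pure state have equal symplectic spectra \cite{BR,ETRS}. So the positive definite matrix exists if and only if $(d^1-1,\ldots,d^r-1,\mu-1)$ lies in $\mathcal Z$, that is, if and only if it is a Horn tuple. This is condition (d) of Theorem~\ref{thm:ST} for the singular values $c-d^i$ and $c-\mu$, with $c-1$ as the constant.
\end{proof}

With one mode per subsystem, part (ii) turns the Sing--Thompson theorem into the theorem of Eisert et al.~\cite{ETRS}. With two subsystems and one local spectrum left free, it turns Thompson's interlacing theorem \cite{Thompson72} into symplectic interlacing together with its converse \cite{KTV,GMST}.

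\section{Conclusion}

We have characterized the spectra and parities of a fermionic Gaussian state and its disjoint subsystems, for all numbers of subsystems and of modes. The even sector is governed by one system of Horn inequalities and the odd sector by two. The same result determines the singular values and determinant signs of a real matrix and its square diagonal blocks, and it shows that the corresponding symplectic eigenvalue problem is a singular value problem under $\mu\mapsto c-\mu$. These statements all rest on the identity \eqref{eq:index}, which expresses the offset of a facet as the dimension of a kernel. We leave open a finite construction of the realizing matrix, like the one given in \cite{GMST} for a single subsystem.

\end{document}
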